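\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\def\kk{\Bbbk}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\G{\Gamma}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sC{\mathscr C}
\def\sD{\mathscr D}
\def\sN{\mathscr N}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\RR{\mathsf R}
\def\ee{\mathbf e}
\def\hf{\tfrac12}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GKdim}{GKdim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
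\numberwithin{equation}{section}

\begin{document}

\title{Dual Quadratic Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic complete intersection, quadratic dual, Clifford algebra, elliptic algebra}
\subjclass[2020]{16E65, 16S37, 16S38, 16S80}

\begin{abstract}
We extend the Hu--Mori correspondence between Clifford and commutative quadratic complete intersections to the largest class of noncommutative quadratic complete intersections that is closed under quadratic duality. We then attach to every graph an irreducible family in this class, compute its dimension and centers, and show that complementary graphs give dual families. The Hu--Mori correspondence is the case of the complete graph. As an explicit new case, for odd $n$ the elliptic algebras $Q_{n,k}$ and $Q_{n,n-k}$ at a point of order two have dual complete intersections.
\end{abstract}

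\maketitle

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic $0$. A noncommutative quadratic complete intersection of length $r$ in $n$ variables is a quotient of an $n$-dimensional quantum polynomial algebra by a regular sequence of $r$ central quadrics. Let $\sN_{n,r}$ be the set of their isomorphism classes. Requiring the ambient algebra to be Calabi-Yau, commutative or Clifford defines subsets $\sA_{n,r}$, $\sB_{n,r}$ and $\sC_{n,r}$. Hu and Mori \cite[Theorem 3.28]{HM} proved that the quadratic dual is a bijection
$$(-)^!:\sC_{n,r}\to\sB_{n,n-r}\qquad(0\le r\le n).$$
The case $r=0$ goes back to \cite{AL,LeB} and has a skew version \cite{CV}. Related work treats Ext algebras of complete intersections in skew polynomial rings \cite{FM}, central conics \cite{HMW}, and duality for hypersurfaces \cite{Go}.

We first remove the Clifford hypothesis. Call a graded algebra $A$ \emph{quadratically finite} if it is a finite module over the subalgebra generated by $Z(A)_2$, and let $\sD_{n,r}\subset\sN_{n,r}$ consist of the quadratically finite algebras.

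\begin{theorem}[Theorem \ref{thm.dual}, Corollary \ref{cor.cy}]
Let $A\in\sN_{n,r}$. Then $A^!$ is a noncommutative quadratic complete intersection if and only if $A\in\sD_{n,r}$, and
$$(-)^!:\sD_{n,r}\to\sD_{n,n-r}$$
is a bijection for all $0\le r\le n$. It preserves the Calabi-Yau property exactly when $n$ is odd. A Koszul algebra $A$ lies in some $\sD_{n,r}$ if and only if both $A$ and $A^!$ are quadratically finite.
\end{theorem}

The next problem is to find these algebras. Let $\cM_n$ be the variety of pairs $(S,Z)$, where $S$ is a quantum polynomial algebra on fixed generators $x_1,\dots,x_n$ and $Z\subset Z(S)_2$ is spanned by a regular sequence of length $n$. A simple graph $\G$ on $\{1,\dots,n\}$, identified with its adjacency matrix, gives the point
$$S_\G=\kk\<x_1,\dots,x_n\>/(x_ix_j-(-1)^{\G_{ij}}x_jx_i),\qquad Z=\textstyle\sum_i\kk x_i^2.$$
For $v\in\ZZ^n$, write $v=v^+-v^-$ with $v^\pm\ge0$ of disjoint supports, let $|v^\pm|$ be the sum of the entries, and put
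$$h(\G)=\#\{v\in\ZZ^n\mid |v^+|=|v^-|=2,\ \G v\equiv v^-\bmod 2\}.$$

\begin{theorem}[Theorems \ref{thm.graph} and \ref{thm.center}, Corollary \ref{cor.new}]
For every graph $\G$, the point $S_\G$ is a smooth point of $\cM_n$, and the irreducible component $\cM_\G$ through it has dimension $h(\G)$. Let $\sC^\G_{n,r}$ be the set of isomorphism classes of the algebras $S/(W)$ with $(S,Z)\in\cM_\G$, $W\subset Z$ and $\dim W=r$.
\begin{enumerate}
\item $(-)^!:\sC^\G_{n,r}\to\sC^{\overline\G}_{n,n-r}$ is a bijection, where $\overline\G$ is the complement of $\G$.
\item The complete graph gives $\sC_{n,r}$ and the empty graph gives $\sB_{n,r}$. For any other graph, $\sC^\G_{n,r}$ is disjoint from both.
\item If the rows of $\G$ are distinct, then $Z=Z(S)_2$ for all $(S,Z)\in\cM_\G$.
\end{enumerate}
\end{theorem}

The key point is that the Hochschild cohomology of $S_\G$ over $\kk[x_1^2,\dots,x_n^2]$ vanishes in odd degrees. For a similar calculation see \cite{Op}, and for deformations of skew polynomial rings with sufficiently general parameters see \cite{MPS}. We do not know whether every component of $\cM_n$ comes from a graph.

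Section 4 gives explicit members of the new families among the elliptic algebras of Odesskii and Feigin \cite{OF}.

\begin{theorem}[Theorem \ref{thm.ell}]
Let $n$ be odd, let $1<k<n-1$ be prime to $n$, and put $Q_{n,k}=Q_{n,k}(E,\hf)$ for any complex elliptic curve $E=\CC/(\ZZ+\ZZ\eta)$. Then $Z(Q_{n,k})_2$ and $Z(Q_{n,n-k})_2$ are dual spaces of dimension $n$. For every $r$-dimensional subspace $W\subset Z(Q_{n,k})_2$, the algebra $Q_{n,k}/(W)$ lies in $\sA_{n,r}\setminus(\sB_{n,r}\cup\sC_{n,r})$, and
$$(Q_{n,k}/(W))^!\cong Q_{n,n-k}/(W^\perp).$$
\end{theorem}

The closest earlier results are De Laet's theorem that $Q_{n,1}$ is Clifford for $n$ an odd prime \cite{DL}, and the description of $Q_{n,k}^!$ by the $R$-matrix of $Q_{n,n-k}$ due to Chirvasitu, Kanda and Smith \cite{CKS}.

\section{Preliminaries}

\subsection{Definitions and notations}

Graded algebras are connected and finitely generated, and $H_A(t)$ is the Hilbert series. An \emph{$n$-dimensional quantum polynomial algebra} is a noetherian graded algebra $S$ of global dimension $n$ with $H_S(t)=(1-t)^{-n}$, such that $\Ext^i_S(\kk,S)$ is $\kk(n)$ for $i=n$ and $0$ otherwise. It is Koszul \cite[Theorem 5.11]{Sm}. The quadratic dual of $A=T(V)/(R)$ is $A^!=T(V^*)/(R^\perp)$. If $A$ is Koszul, then so is $A^!$, and $H_A(t)H_{A^!}(-t)=1$.

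\begin{lemma}\label{lem.num}
Let $S$ be Koszul with $\dim S_1=n$ and $\dim S^!<\infty$. If $(1-t^2)^dH_S(t)$ is a polynomial for some $d$, then $H_S(t)=(1-t)^{-n}$ and $S$ has global dimension $n$.
\end{lemma}

\begin{proof}
The polynomial $H_{S^!}(t)$ divides $(1-t^2)^d$ and does not vanish at $1$. It begins with $1+nt$, so it equals $(1+t)^n$.
\end{proof}

\subsection{Regular sequences}

\begin{lemma}\label{lem.reg}
Let $f_1,\dots,f_r\in A_2$ be normal elements of a graded algebra $A$, and let $\bar A=A/(f_1,\dots,f_r)$.
\begin{enumerate}
\item \cite[Lemma 2.29]{HM} They form a regular sequence if and only if $H_{\bar A}(t)=(1-t^2)^rH_A(t)$.
\item \cite[Lemma 8.2]{ATV} If $\bar A$ is noetherian, then so is $A$.
\item \cite{ST}, \cite[Lemma 3.26]{HM} If $A$ is Koszul and the $f_i$ form a regular sequence in $Z(A)_2$, then $\bar A$ is Koszul and $A^!=\bar A^!/(f_1^!,\dots,f_r^!)$ for a regular sequence $f_1^!,\dots,f_r^!\in Z(\bar A^!)_2$.
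\end{enumerate}
\end{lemma}

\subsection{Gorenstein algebras}

\begin{theorem}[\cite{SZ,Z}]\label{thm.SZ}
Let $A$ be a noetherian graded PI algebra of finite injective dimension. Then $A$ is AS-Gorenstein of dimension $d=\GKdim A$. In particular, $\Ext^i_A(\kk,A)$ is one-dimensional for $i=d$ and zero otherwise. If $A$ has finite global dimension, then it is a domain and a maximal order.
\end{theorem}

A noetherian AS-Gorenstein algebra $A$ has a Nakayama automorphism $\nu_A$. It fixes $Z(A)$ and commutes with all graded automorphisms. It induces $\nu_{A/(f)}$ for every homogeneous central regular $f$ of positive degree \cite[Sections 1 and 3]{RRZ}. For an $n$-dimensional quantum polynomial algebra $S$, the map $\nu_S|_{S_1}$ is $(-1)^{n+1}$ times the transpose of $\nu_{S^!}|_{S^!_1}$, or its inverse, depending on conventions \cite[Theorem 9.2]{VdB}. The algebra $S$ is \emph{Calabi-Yau} if $\nu_S=1$.

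\section{Dualities}

\subsection{Quadratically finite algebras}

The following proof adapts an idea from the theory of support varieties, where finite generation of cohomology forces the Gorenstein property \cite{EHSST}.

\begin{proposition}\label{prop.gor}
Let $A$ be Koszul, with $A$ and $A^!$ quadratically finite. Then $A$ is noetherian and AS-Gorenstein, and $Z(A)_2$ contains a regular sequence with finite-dimensional quotient.
\end{proposition}

\begin{proof}
Let $P\subset A$ and $P'\subset A^!$ be generated by the central quadrics. Since $A$ is finite over $P$, it is noetherian and PI. We use the following fact.
\begin{itemize}
\item[$(*)$] If $M$ is a finitely generated graded $A$-module with $\Hom_A(\kk,M)=0$, then some $f\in Z(A)_2$ acts injectively on $M$.
\end{itemize}
Indeed, an element killed by $P_+$ generates a finite-dimensional submodule, hence is zero. So $Z(A)_2$ lies in none of the finitely many associated primes of $M$ over $P$.

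Let $x_i\in A_1$ and $u_i\in A^!_1$ be dual bases. Let $H$ be the homology of $A\otimes A^!$ under left multiplication by $\sum x_i\otimes u_i$. It is a finite $P\otimes P'$-module. The Koszul resolution over $A$ identifies $H$ with $\Ext^*_A(\kk,A)$, so $P_+$ kills $H$. The one over $A^!$ identifies $H$ with $\Ext^*_{A^!}(\kk,A^!)$, so $P'_+$ kills $H$. Hence $\dim H<\infty$, and $\Ext^i_A(\kk,A)=0$ for all $i>c$, say.

We claim that $\Ext^i_A(M,A)=0$ for $i>c$ and all finitely generated graded $M$. Use induction on $\GKdim M$. After factoring out the largest finite-dimensional submodule of $M$, choose $f$ by $(*)$. Then $\Ext^{i+1}_A(M/fM,A)=0$, so $f$ acts surjectively on $\Ext^i_A(M,A)$, and the claim follows from Nakayama's lemma. The same holds on the other side, so Theorem \ref{thm.SZ} applies.

Put $d=\GKdim A$. If $\Ext^i_A(\kk,M)=0$ for $i<j$ and $f$ is as in $(*)$, then $\Ext^i_A(\kk,M/fM)=0$ for $i<j-1$. Starting from $M=A$, we obtain a regular sequence of length $d$ in $Z(A)_2$. Its quotient has GK dimension $0$.
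\end{proof}

\begin{theorem}\label{thm.dual}
For a Koszul algebra $A$ with $\dim A_1=n$, the following are equivalent:
\begin{enumerate}
\item $A\in\sN_{n,r}$ and $A^!\in\sN_{n,s}$ for some $r,s$.
\item $A\in\sD_{n,r}$ for some $r$.
\item $A$ and $A^!$ are quadratically finite.
\end{enumerate}
In this case $r+s=n$. Hence $(-)^!:\sD_{n,r}\to\sD_{n,n-r}$ is a bijection.
\end{theorem}

\begin{proof}
If $A=S/(f_1,\dots,f_r)\in\sN_{n,r}$, then $A^!/(f_1^!,\dots,f_r^!)=S^!$ is finite-dimensional, so $A^!$ is quadratically finite. This proves $(1)\Rightarrow(2)\Rightarrow(3)$.

Assume (3). Proposition \ref{prop.gor} gives a regular sequence $g_1,\dots,g_r\in Z(A^!)_2$ with finite-dimensional quotient. Let $S$ be the dual of this quotient. By Lemma \ref{lem.reg}, $S$ is Koszul and noetherian, and $A=S/(g_1^!,\dots,g_r^!)$ for a regular sequence in $Z(S)_2$. As $A$ is quadratically finite and $H_S(t)=H_A(t)/(1-t^2)^r$, Lemma \ref{lem.num} applies to $S$. By the Rees lemma and Proposition \ref{prop.gor}, $\Ext^*_S(\kk,S)$ is one-dimensional. Since $\kk$ has a linear minimal resolution of length $n$, it follows that $S$ is a quantum polynomial algebra. Thus $A\in\sN_{n,r}$, and (1) follows by symmetry. Finally,
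$$H_{A^!}(t)=1/H_A(-t)=(1-t^2)^{n-r}/(1-t)^n,$$
so $s=n-r$.
\end{proof}

\begin{corollary}\label{cor.cy}
Let $A\in\sA_{n,r}$ with $n\ge1$. Then $A^!\in\sA_{n,n-r}$ if and only if $A$ is quadratically finite and $n$ is odd.
\end{corollary}

\begin{proof}
We may assume that $A\in\sD_{n,r}$. Let $\bar A$ be a finite-dimensional quotient as in Proposition \ref{prop.gor}. Then $\nu_{\bar A}=1$, so the Nakayama automorphisms of the quantum polynomial algebra $\bar A^!$ and of its quotient $A^!$ are $(-1)^{n+1}$ in degree $1$. The same then holds for every ambient algebra of $A^!$.
\end{proof}

\subsection{The parameter space}

Fix $V=\sum_{i=1}^n\kk x_i$. For a flag $R\subset N\subset V\otimes V$ with $\dim R=\binom n2$ and $\dim N=\binom{n+1}2$, put
$$S=T(V)/(R),\qquad Z=N/R\subset S_2,\qquad S^\vee=T(V^*)/(N^\perp)=(S/(Z))^!.$$

\begin{definition}
$\cM_n$ is the set of flags for which $S$ is a quantum polynomial algebra and $Z$ is spanned by a regular sequence in $Z(S)_2$.
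\end{definition}

For such a flag, every basis of $Z$ is a regular sequence by Lemma \ref{lem.reg} (1). Identify $V^*$ with $V$ by the dual basis. By Theorem \ref{thm.dual} and Lemma \ref{lem.reg} (3),
\begin{equation}\label{eq.inv}
(R,N)\mapsto(N^\perp,R^\perp)
\end{equation}
is an involution of $\cM_n$. We have $R^\perp/N^\perp=Z^*$, and
\begin{equation}\label{eq.perp}
(S/(W))^!=S^\vee/(W^\perp)\quad\text{for every subspace }W\subset Z.
\end{equation}

Let $P=\kk[y_1,\dots,y_n]$ with $\deg y_i=2$. Let $F$ be the graded free $P$-module with basis $b_I$, $I\subset\{1,\dots,n\}$, where $\deg b_I=|I|$ and $b_{\{i\}}=x_i$. Let $X$ be the affine scheme of graded $P$-algebra structures on $F$ with unit $b_\emptyset$. Let $X^\circ$ be the locus of quantum polynomial algebras, and put $c=\sum_{I\ne\emptyset}\dim F_{|I|}$.

\begin{lemma}\label{lem.par}
$X^\circ$ is open in $X$, and $\cM_n$ is locally closed in the flag variety. With the reduced structures, there is a smooth surjection $X^\circ\to\cM_n$ of relative dimension $c$.
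\end{lemma}

\begin{proof}
By Theorem \ref{thm.dual}, a point of $X$ lies in $X^\circ$ if and only if $\Tor_{n+1}(\kk,\kk)=0$ and $\Tor_i(\kk,\kk)$ is concentrated in degree $i$ for $i\le n$. The universal algebra over $X$ is noetherian. So its trivial module $\cO(X)$ has a resolution by graded free modules of finite rank, and by flatness this specializes to a resolution at each point. Openness follows by semicontinuity.

Let $\cM'$ be the locally closed set of flags for which $H_S$ and $H_{S/(Z)}$ agree with $(1-t)^{-n}$ and $(1+t)^n$ up to degree $3n$, and $Z$ is central. Let $Y\to\cM'$ parametrize a basis $y_1,\dots,y_n$ of $Z$ together with elements $b_I\in S_{|I|}$, $|I|\ge2$, which with $1,x_1,\dots,x_n$ lift a basis of $S/(Z)$. Then $Y$ is open in a vector bundle of rank $c$ and surjects onto $\cM'$.

At a point of $Y$, the $P$-linear map $F\to S$ is onto, hence bijective up to degree $3n$. So the products $b_Ib_J$ define an associative multiplication on $F$. This algebra is generated by $V$ and satisfies $R$, so $F\cong S$. We obtain a morphism $Y\to X$. The preimage $Y^\circ$ of $X^\circ$ maps isomorphically to $X^\circ_{\rm red}$: the inverse takes the kernels of $V\otimes V\to F_2$ and $V\otimes V\to F_2/P_2$. Finally, $\cM_n$ is the image of $Y^\circ$, so it is open in $\cM'$.
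\end{proof}

\subsection{Graphs}

View $S_\G$ as a free $P$-module by $y_i=x_i^2$. The involution \eqref{eq.inv} takes $S_\G$ to $S_{\overline\G}$, whose generators we denote by $u_i$.

\begin{proposition}\label{prop.HH}
The Hochschild cohomology $\HH^*(S_\G/P)$ has a basis indexed by the $v\in\ZZ^n$ with $\G v\equiv v^-\bmod2$. The element indexed by $v$ has cohomological degree $|v^-|$ and internal degree $|v^+|-|v^-|$. Moreover, $\HH^j(S_\G/P)=0$ for all odd $j$.
\end{proposition}

\begin{proof}
Write $S=S_\G$. On $S\otimes_PS\otimes(S_j^\vee)^*$, define
$$d(a\otimes b\otimes\xi)=\sum_i ax_i\otimes b\otimes\xi u_i+(-1)^j\sum_i a\otimes x_ib\otimes u_i\xi.$$
The two sums define commuting operators, each with square $\sum y_iu_i^2$, so $d^2=0$. Modulo $P_+$, this complex is the Koszul bimodule resolution of $S/(Z)$. By Nakayama's lemma, it is a free resolution of $S$ over $S\otimes_PS^{\rm op}$. Hence $\HH^*(S/P)$ is the cohomology of $S\otimes S^\vee$ with
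$$\delta w=Dw-(-1)^jwD\quad(w\in S\otimes S_j^\vee),\qquad D=\sum D_i,\quad D_i=x_i\otimes u_i.$$

Put $w_v=x^{v^+}\otimes u^{v^-}$. The elements $D^mw_v=D_1^{m_1}\cdots D_n^{m_n}w_v$, with $m\ge0$ and $v\in\ZZ^n$, form a basis. Distinct $D_i$ anticommute, and
$$w_vD_i=(-1)^{(\G v)_i+|v^-|+v_i^-}D_iw_v.$$
Therefore
$$\delta(D^mw_v)=\sum_i\bigl(1-(-1)^{m_i+(\G v)_i+v_i^-}\bigr)D_iD^mw_v.$$
For fixed $v$, this is the tensor product of $n$ complexes $\kk\to\kk\to\cdots$ whose maps are alternately $0$ and $2$. The $i$-th complex has cohomology $\kk$ in its first term if $(\G v)_i\equiv v_i^-$, and is exact otherwise. This gives the basis.

If $\G v\equiv v^-$, then $|v^-|\equiv v^tv^-\equiv v^t\G v\equiv0\bmod2$, because $\G$ is symmetric with zero diagonal.
\end{proof}

\begin{theorem}\label{thm.graph}
$\cM_n$ is smooth of dimension $h(\G)$ at $S_\G$, and the map $(-)^!:\sC^\G_{n,r}\to\sC^{\overline\G}_{n,n-r}$ is a bijection.
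\end{theorem}

\begin{proof}
Let $C^*$ be the complex of normalized $P$-linear Hochschild cochains of $S_\G$ of internal degree $0$. The tangent space of $X$ at $S_\G$ is the space of $2$-cocycles, and the obstructions to lifting across small extensions lie in $H^3(C^*)$ \cite{Ge}. By Proposition \ref{prop.HH}, $H^1=H^3=0$ and $\dim H^2=h(\G)$. Since $C^0=\kk$ has zero differential, $C^1\to C^2$ is injective, and $\dim C^1=c$. So $X$ is smooth of dimension $c+h(\G)$ at $S_\G$. Now apply Lemma \ref{lem.par}.

In particular, exactly one component $\cM_\G$ contains $S_\G$. Hence \eqref{eq.inv} maps $\cM_\G$ onto $\cM_{\overline\G}$, and \eqref{eq.perp} gives the bijection.
\end{proof}

\subsection{The center}

For the complete graph, the next result follows from \cite[Theorem 3.18]{HM}.

\begin{theorem}\label{thm.center}
For every $(S,Z)\in\cM_\G$,
$$H_{Z(S)}(t)=(1-t^2)^{-n}\sum_{v\in\{0,1\}^n,\ \G v\equiv0\bmod 2}t^{|v|}.$$
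In particular, $Z(S)_2=Z$ if the rows of $\G$ are distinct.
\end{theorem}

\begin{proof}
For $S_\G$ the formula counts the central monomials. So it suffices to show that $\dim Z(S)_m$ is locally constant on $X^\circ_{\rm red}$.

Let $K$ be the fraction field of $P$. By Theorem \ref{thm.SZ}, $S\otimes_PK$ is a division algebra, of degree $d$ say, and $Z(S)$ is integrally closed. As the characteristic is $0$, the regular trace form over $K$ is nondegenerate. Let $\Delta\in P$ be its determinant in the basis $b_I$, let $b_I^*$ be the dual basis, and put $\pi(a)=\sum_Ib_Iab_I^*$. After splitting the algebra and using matrix units, one sees that $\pi$ is $1/d$ times the reduced trace. Hence $\pi$ projects $S$ onto $Z(S)$.

As $S$ varies, $\Delta\pi$ is a map of vector bundles $F_m\to F_{m+\deg\Delta}$. Its image lies in that of multiplication by $\Delta$, which is injective in every fiber. So $\pi$ is an idempotent endomorphism of the bundle $F_m$, and its rank is locally constant.
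\end{proof}

\begin{corollary}\label{cor.new}
$\sC^\G_{n,r}$ equals $\sB_{n,r}$ if $\G$ is empty, and equals $\sC_{n,r}$ if $\G$ is complete. Otherwise it is disjoint from both.
\end{corollary}

\begin{proof}
The closed subset $R=\bigwedge^2V$ of $\cM_n$ is open in a Grassmannian of dimension $n\binom n2$. This number is $h$ of the empty graph, so the subset is the component of that graph. Every regular sequence of commutative quadrics extends to one of length $n$, which gives the first claim.

By the classical case $r=0$ \cite[Theorem 3.21]{HM}, the algebras $S$ in the dual component are exactly the Clifford quantum polynomial algebras. They satisfy $Z=Z(S)_2$ by Theorem \ref{thm.center}, which gives the second claim.

Suppose that $(R,N)\in\cM_\G$ and that some $S/(W)$ is commutative. Then $(\bigwedge^2V,N)\in\cM_n$, so $Z(S^\vee)_2=(\bigwedge^2V)^\perp/N^\perp$ by the preceding paragraph. This space contains $R^\perp/N^\perp$, so $R=\bigwedge^2V$. By Theorem \ref{thm.center}, $\G$ is empty. The Clifford case is dual.
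\end{proof}

\begin{example}\label{exm.h}
Let $t$ be the number of pairs of vertices having the same neighbors outside the pair. Let $q$ be the number of $4$-sets $I$ such that exactly two vertices of $\G$ have an odd number of neighbors in $I$, and both lie in $I$. Then
$$h(\G)=n(n-1)+(n-2)t+q.$$
Some values are listed in Table \ref{tab.h}. The pentagon has distinct rows and $h=25>\dim\mathrm{PGL}_5$. So it gives a self-dual family with infinitely many isomorphism classes of algebras $S$, none of them Clifford or commutative.
\end{example}

\section{Elliptic Algebras}

In this section $\kk=\CC$, $n\ge3$ is odd, and $0<k<n$ is prime to $n$. Indices lie in $\ZZ/n$, and $\<m\>\in\{0,\dots,n-1\}$ is the residue of $m$.

\subsection{The $R$-matrix}

Put $\ee(z)=\exp(2\pi\sqrt{-1}z)$, $\Lambda=\ZZ+\ZZ\eta$ with $\operatorname{Im}\eta>0$, and $p=\ee(\eta/n)$. Up to a common factor, the theta functions of \cite{CKS} are
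$$\theta_\alpha(z)=\sum_{j\equiv\alpha\bmod n}\ee\bigl(jz+\tfrac j{2n}\bigr)p^{j(j-n)/2}.$$
The zeros of $\Theta=\prod_\alpha\theta_\alpha$ are the points of $\frac1n\Lambda$, and they are simple. For $\tau\notin\frac1n\Lambda$, let
$$R_\tau(z)(x_i\otimes x_j)=\frac{\Theta(-z)}{\theta_1(0)\cdots\theta_{n-1}(0)}\sum_r\frac{\theta_{j-i+r(k-1)}(\tau-z)}{\theta_{j-i-r}(-z)\theta_{kr}(\tau)}\,x_{j-r}\otimes x_{i+r}$$
and $Q_{n,k}(E,\tau)=T(V)/(\im R_\tau(\tau))$. We use the normalization
$$\RR(z)=R_\tau(z)\Theta(-\tau)/\Theta(-\tau-z).$$
A subscript $i$ indicates action on the tensor factors $i,i+1$. The maps $gx_i=\ee(ki/n)x_i$ and $g'x_i=x_{i+1}$ act irreducibly on $V$. The following facts are in \cite[Sections 1 and 2]{CKS}, restated for $\RR$.
\begin{itemize}
\item[(R1)] $\RR(0)=1$ and $\RR_1(u)\RR_2(u+v)\RR_1(v)=\RR_2(v)\RR_1(u+v)\RR_2(u)$.
\item[(R2)] $\RR(z)$ commutes with $g\otimes g$ and $g'\otimes g'$, and
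\begin{align*}
\RR(z+\tfrac1n)&=(g\otimes1)\RR(z)(1\otimes g)^{-1},\\
\RR(z+\tfrac\eta n)&=\ee((n+1)\tau)\,(g'\otimes1)\RR(z)(1\otimes g')^{-1}.
\end{align*}
\item[(R3)] $R_\tau(z)R_\tau(-z)$ is a scalar, which vanishes at $z=\pm\tau$.
\item[(R4)] $Q_{n,k}(E,\tau)^!_{n+1}=0$ if $\tau$ is not a torsion point.
\end{itemize}
If $2\tau\notin\frac1n\Lambda$, the scalar $\RR(z)\RR(-z)$ is elliptic and has no poles, so it equals $1$. By continuity, $\RR(z)\RR(-z)=1$ for all $\tau\notin\frac1n\Lambda$.

Unless stated otherwise, we now take $\tau=\hf$. The residue of $\RR$ at $\hf$ is a nonzero multiple of the operator
\begin{equation}\label{eq.e}
e(x_i\otimes x_j)=\sum_{a+b=i+j}c(a-i,k(b-i))\,x_a\otimes x_b,\qquad c(\alpha,\beta)=\frac{\theta_{\alpha+\beta}(0)}{\theta_\alpha(\hf)\theta_\beta(\hf)}.
\end{equation}
Let $J$ be the constant term of the Laurent series of $\RR$ at $\hf$. Put
$$R=\im e,\qquad N=\ker e,\qquad S=Q_{n,k}=T(V)/(R).$$
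Expanding $\RR(\hf+u)\RR(\hf-u)=1$ shows that $e^2=0$, that $eJ=Je$, and that $J^2=1$ on $Z=N/R$. The dimensions of these spaces are still to be determined. By \eqref{eq.e}, the transpose of $e$, written in the basis $x_{-i}^*$, is the operator $e$ for $n-k$. Thus, as in \cite{CKS},
\begin{equation}\label{eq.tr}
S^\vee=T(V^*)/(N^\perp)\cong Q_{n,n-k}.
\end{equation}

\subsection{The Koszul property}

The Koszul property is proved in \cite{CKS} for non-torsion $\tau$, so we supply an argument at $\tau=\hf$. It combines spaces of symmetric functions, as in \cite{OF}, with a Hecke algebra action built from an $R$-matrix, as in \cite{KKK}.

Let $U\subset\CC/\ZZ$ be the union of two small discs around $0$ and $\hf$. For the moment let $\tau$ be near $\hf$, so that $-\tau$ is the only pole of $\RR$ in $U-U$. The group $\mathfrak S_m$ acts on meromorphic maps $F:U^m\to V^{\otimes m}$ by
$$(s_iF)(z)=\RR_i(z_{i+1}-z_i)F(s_iz).$$
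Put $X_i=\ee(z_i)$ and $q=\ee(-\tau)$, and define
$$E_i=1+T_i=(1+s_i)\circ\frac{X_i-qX_{i+1}}{X_i-X_{i+1}}.$$
These operators preserve holomorphic maps: the pole of $\RR$ is cancelled by $X_{i+1}-qX_i$, and there is no pole on $z_i=z_{i+1}$ because $\RR(0)=1$. The $T_i$ are the Demazure--Lusztig operators. In $\CC(X_1,\dots,X_m)\rtimes\mathfrak S_m$ they satisfy the braid relations, $(T_i+1)(T_i-q)=0$, and
\begin{equation}\label{eq.mac}
\Sigma_m:=\sum_{w\in\mathfrak S_m}T_w=\sum_{w\in\mathfrak S_m}w\circ\prod_{i<j}\frac{X_i-qX_j}{X_i-X_j}
\end{equation}
\cite[Sections 4.3 and 5.5]{Ma}. Return to $\tau=\hf$, so $q=-1$. For holomorphic $F$, on the divisor $z_{i+1}-z_i=\hf$ we have
\begin{equation}\label{eq.div}
(E_iF)(z)=\kappa\,e_iF(s_iz),\qquad\text{and}\qquad e_iF(z)=0\ \text{ if }s_iF=F,
\end{equation}
where $\kappa\ne0$ is a constant.

On the Stein manifold $U^{(m)}=U^m/\mathfrak S_m$, let $\cC_m$ be the image of $\Sigma_m$ acting on the direct image of $V^{\otimes m}\otimes\cO_{U^m}$. It is a coherent sheaf whose sections are $\mathfrak S_m$-invariant. Let $\cC_a*\cC_b$ be the direct image of $\cC_a\boxtimes\cC_b$ under the finite flat map $U^{(a)}\times U^{(b)}\to U^{(a+b)}$.

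\begin{lemma}\label{lem.free}
$\cC_m$ is locally free, and $\cC_m\subset\cC_a*\cC_{m-a}$.
\end{lemma}

\begin{proof}
This is clear for $m\le1$. The sheaf $\cC_2$ is torsion free on a surface, so it is locally free outside a discrete set. That set is invariant under small translations $(z_1,z_2)\mapsto(z_1+u,z_2+u)$, hence empty.

Let $0<a<m$, and let $\Sigma'$ be the sum of the $T_w$ over $\mathfrak S_a\times\mathfrak S_{m-a}$. By induction, the image of $\Sigma'$ is the locally free sheaf $\cC_a*\cC_{m-a}$. We have $\Sigma_m=\Sigma'Y'=Y\Sigma'$, where $Y$ and $Y'$ are sums of $T_w$ over minimal coset representatives. This gives the inclusion, and shows that $Y$ maps $\cC_a*\cC_{m-a}$ to $\cC_m$. On $\cC_m$, $Y$ is multiplication by the Gaussian binomial coefficient $\binom ma_q$. As $\binom m2_{-1}=\lfloor m/2\rfloor\ne0$, the sheaf $\cC_m$ is a direct summand of $\cC_2*\cC_{m-2}$ for $m\ge3$.
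\end{proof}

Fix $a\in\{0,\hf\}$ and put $a_j=a+(j-1)/2$. Let $\cK^j_m$ be the direct image of $S_j\otimes\cC_{m-j}$ under the closed embedding $D\mapsto a_1+\dots+a_j+D$ of $U^{(m-j)}$ in $U^{(m)}$. Define $d:\cK^j_m\to\cK^{j+1}_m$ by setting the first variable equal to $a_{j+1}$ and then applying the multiplication $S_j\otimes V\to S_{j+1}$. By Lemma \ref{lem.free} and \eqref{eq.div}, $d$ is well defined and $d^2=0$. Put $\omega=\prod_i(X_i-\ee(a))$.

\begin{lemma}\label{lem.exact}
The complex $0\to\cC_m\xrightarrow{\omega}\cK_m^0\to\cK_m^1\to\dots\to\cK_m^m\to0$ is exact.
\end{lemma}

\begin{proof}
We use induction, the cases $m\le1$ being clear.

\emph{The left end.} An invariant section $F$ vanishing on $z_1=a$ vanishes on every $z_i=a$, so $F/\omega$ is holomorphic and invariant. Where $\prod_{i<j}(X_i^2-X_j^2)\ne0$, every invariant section lies in $\cC_m$ by \eqref{eq.mac}. So if $F\in\cC_m$ and $dF=0$, then $F/\omega$ lies in $\cC_m$ outside codimension $2$. By Lemma \ref{lem.free}, it lies in $\cC_m$ everywhere.

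\emph{The right end.} The last map is onto. For $b\in\{0,\hf\}$, we claim that the restrictions $F(b,-)$ of sections of $\cC_2$ form the sheaf
$$\{G\in V^{\otimes2}\otimes\cO_U\mid G(b+\hf)\in R\}.$$
Away from $z_2-z_1=\hf$, every invariant $F$ equals $E_1(X_1F/(X_1+X_2))$, and invariant germs take arbitrary values. At the remaining point, the germs of $F$ at $(b,b+\hf)$ and at $(b+\hf,b)$ are independent. In $(E_1F)(b,-)$, the former gives all germs vanishing at $b+\hf$, and the latter gives all values in $R$ by \eqref{eq.div}. This proves the claim, and hence exactness at $\cK_m^{m-1}$.

\emph{Points outside a finite set.} Let $D=D'+D''\in U^{(m)}$, where $D'$ has degree $l<m$ and is supported on $\{0,\hf\}$, and $D''$ avoids these two points. Near $D$, an invariant section is determined by its restriction to the sheet on which the first $l$ variables are near $D'$. For $F$ supported on that sheet, \eqref{eq.mac} shows that $\Sigma_mF$ restricts to
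$$\prod_{i\le l<j}\frac{X_i+X_j}{X_i-X_j}\cdot(\Sigma_l\otimes\Sigma_{m-l})F,$$
and the product is a unit on the base. So restriction identifies $\cC_m$ with $\cC_l\boxtimes\cC_{m-l}$ near $D$. Applying this to each term identifies our complex with the one for $l$ tensored with $\cC_{m-l}$, up to a unit in $\omega$. It is exact by induction.

\emph{The remaining points.} The acyclicity lemma \cite[Lemme I.1.8]{PS} concerns a complex $0\to L_m\to\dots\to L_0$ of finite modules over a noetherian local ring. It says that if $\operatorname{depth}L_i\ge i$ and $H_i$ has finite length for all $i>0$, then $H_i=0$ for all $i>0$. Now $\cC_m$ has depth $m$, and each stalk of $\cK^j_m$ is zero or has depth $m-j$. So the lemma applies to $0\to\cC_m\to\cK_m^0\to\dots\to\cK_m^{m-1}$.
\end{proof}

\begin{proposition}\label{prop.kos}
$S$ is Koszul and $S^!_{n+1}=0$.
\end{proposition}

\begin{proof}
Take two copies $C^{(0)}_m$ and $C^{(1/2)}_m$ of the space of global sections of $\cC_m$. Let $u\in V^*$ act by
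$$C_m^{(a)}\to C_{m-1}^{(a+1/2)},\qquad F\mapsto(u\otimes1)F(a,-).$$
By \eqref{eq.div}, this is a right action of $S^!$. So $B=\bigoplus_{m,a}(C_m^{(a)})^*$ is a nonnegatively graded left $S^!$-module with $B_0=\CC^2$. Let $K=S_\bullet^*\otimes S^!$ be the Koszul complex of $S^!$. Taking global sections in Lemma \ref{lem.exact} and dualizing shows that $K\otimes_{S^!}B$ is exact in positive degrees. For any quadratic algebra $K_2\to K_1\to K_0\to\CC\to0$ is exact, so $\Tor_1^{S^!}(\CC,B)=0$. Hence $B$ is free. It follows that $K$ is exact in positive degrees, so $S^!$ and $S$ are Koszul.

Since $B$ is free, each nonzero element of $B_0$ generates a copy of $S^!$. Dually, every element of $(S^!_{n+1})^*=\bigcap_i\im e_i\subset V^{\otimes(n+1)}$ has the form
$$(\Sigma_{n+1}F)(0,\tau,\dots,n\tau)$$
with $\tau=\hf$ and $F$ holomorphic on $U^{n+1}$. For fixed $F$, this expression is holomorphic in $\tau$ near $\hf$. For non-torsion $\tau$, invariance puts it in $\bigcap_i\im R_\tau(\tau)_i$, which is zero by (R4). So it also vanishes at $\tau=\hf$.
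\end{proof}

\subsection{Central quadrics}

\begin{proposition}\label{prop.nor}
There is $\beta\in\mathrm{GL}(Z)$, commuting with $g\otimes g$ and $g'\otimes g'$, such that $fv=v\beta(f)$ in $S$ for all $f\in Z$ and $v\in V$.
\end{proposition}

\begin{proof}
Put $\Phi(z)=\RR_1(z+\hf)\RR_2(z)$. Taking a residue in (R1) gives $\Phi(z+\hf)e_1=e_2\Phi(z)$. So $\Phi(z)$ maps $N\otimes V$ to $V\otimes N$ and $R\otimes V$ to $V\otimes R$. It induces a meromorphic, generically invertible map $\bar\Phi(z):Z\otimes V\to V\otimes Z$. We first show that $\bar\Phi$ has no poles.

Let $f\in N$ and $v\in V$. Define $G:U^3\to V^{\otimes3}$ to be $f\otimes v$ for $(z_1,z_2)$ near $(0,\hf)$, to be $\RR(z_2-z_1)f\otimes v$ for $(z_1,z_2)$ near $(\hf,0)$, and to be zero on the other components. It is holomorphic since $ef=0$, and $E_1G=0$. Put
$$F=(1+T_2+T_1T_2)G=G+E_1T_2G.$$
Since $E_i^2=0$, we have $E_1F=0$ and $E_2F=T_1T_2E_1G=0$. So $F$ is invariant. By \eqref{eq.div},
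$$F(0,\hf,z)\equiv f\otimes v,\qquad F(\hf,0,z)\equiv Jf\otimes v\pmod{R\otimes V}.$$
Invariance now gives, in $V\otimes Z$,
$$[F(z,0,\hf)]=\bar\Phi(\hf-z)(f\otimes v),\qquad[F(z,\hf,0)]=\bar\Phi(-z)(Jf\otimes v).$$
The first identity shows that $\bar\Phi$ is holomorphic at $0$ and $\hf$. By (R2),
$$\bar\Phi(z+\tfrac1n)=(g\otimes1)\bar\Phi(z)(1\otimes g)^{-1},$$
and likewise for $\frac\eta n$ and $g'$. The poles of $\Phi$ lie in $\{0,\hf\}+\frac1n\Lambda$, so $\bar\Phi$ is entire. It is also $\Lambda$-periodic, hence constant. By Schur's lemma, $\bar\Phi(f\otimes v)=v\otimes\gamma(f)$ for some $\gamma\in\mathrm{GL}(Z)$.

Thus the tensor $F(0,\hf,0)$ represents both $fv$ and $v\gamma(Jf)$ in $S_3$. Take $\beta=\gamma J$, which is equivariant by (R2).
\end{proof}

Let $\G_{n,k}$ be the graph on $\ZZ/n$ in which distinct $i,j$ are adjacent when $\<j-i\>\equiv\<k(j-i)\>\bmod2$. Its complement is $\G_{n,n-k}$, and $\G_{n,1}$ is complete.

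\begin{theorem}\label{thm.ell}
For every $\eta$, the pair $(Q_{n,k},Z)$ lies in $\cM_{\G_{n,k}}$, and $Q_{n,k}$ is Calabi-Yau. For every $r$-dimensional $W\subset Z$, we have $Q_{n,k}/(W)\in\sA_{n,r}$ and
$$(Q_{n,k}/(W))^!\cong Q_{n,n-k}/(W^\perp).$$
If $1<k<n-1$, then $Z=Z(Q_{n,k})_2$, and these quotients are neither Clifford nor commutative.
\end{theorem}

\begin{proof}
\emph{Hilbert series.} By \eqref{eq.tr} and Proposition \ref{prop.kos}, $S/(Z)$ is finite-dimensional. Triangularizing $\beta$ gives a basis $f_1,\dots,f_d$ of $Z$ with $f_iv\equiv b_ivf_i$ modulo $(f_1,\dots,f_{i-1})$ for $v\in V$, where $b_i\ne0$. By Lemma \ref{lem.reg} (2), $S$ is noetherian. On a finitely generated graded module over $S/(f_1,\dots,f_{i-1})$, the kernel and cokernel of $f_i$ are finitely generated modules over $S/(f_1,\dots,f_i)$. By descending induction on $i$, $(1-t^2)^dH_S(t)$ is a polynomial.

Lemma \ref{lem.num}, applied for $k$ and for $n-k$, now gives
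$$H_S(t)=(1-t)^{-n},\qquad H_{S/(Z)}(t)=(1+t)^n,\qquad\dim Z=n.$$
The commutator of $g\otimes g$ and $g'\otimes g'$ is a primitive $n$-th root of unity, since $n$ is odd. So they act irreducibly on $Z$, and $\beta$ is a scalar. By Lemma \ref{lem.reg} (1), the $f_i$ form a regular sequence. Then $f_1^2=\beta^2f_1^2$ gives $\beta=\pm1$.

\emph{The sign.} The series for $\theta_\alpha$ shows that $c(\alpha,\alpha')$ is holomorphic on the disc $|p|<1$. For $0<\alpha,\alpha'<n$, it is zero if $\alpha+\alpha'=n$, and otherwise vanishes at $p=0$ to order $\min\{\alpha\alpha',(n-\alpha)(n-\alpha')\}$. Also $c(0,0)=0$, while $c(\alpha,0)=c(0,\alpha)$ takes the value $(-1)^\alpha/2$ at $p=0$. So at $p=0$ we have $e(x_i\otimes x_i)=0$ and
$$2e(x_i\otimes x_j)=(-1)^{\<k(j-i)\>}x_i\otimes x_j+(-1)^{\<j-i\>}x_j\otimes x_i\qquad(i\ne j).$$
Thus $(R,N)$ specializes to the flag of $S_{\G_{n,k}}$, and $Z$ and $S_3$ form vector bundles on the whole disc. The loci $\beta=1$ and $\beta=-1$ are closed and disjoint, they cover the disc, and the first contains $0$. Hence $Z$ is central for all $p$.

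\emph{The duality.} By Theorem \ref{thm.dual}, $S$ is a quantum polynomial algebra. So the disc maps holomorphically to $\cM_n$. By Theorem \ref{thm.graph} and the identity theorem, it maps to $\cM_{\G_{n,k}}$. The formula for the dual follows from \eqref{eq.perp} and \eqref{eq.tr}.

The automorphism $\nu_S$ commutes with $g$ and $g'$, so it is a scalar on $V$. Every vertex of $\G_{n,k}$ has even degree, so $Z(S)_n\ne0$ by Theorem \ref{thm.center}. As $\nu_S$ fixes $Z(S)_2$ and $Z(S)_n$, it is the identity.

\emph{The center.} By Theorem \ref{thm.center} and Corollary \ref{cor.new}, it remains to show that the rows of $\G_{n,k}$ are distinct when $l=n-k\ge2$. The $(i,i+m)$ entry is $\<m\>+\<lm\>$ modulo $2$. If two rows agree, this function has a period $d$ which is a proper divisor of $n$. Then $d$ is odd, and taking $m=0$ shows that $d'=\<ld\>$ is odd.

Now $\<m+d\>-\<m\>$ is even exactly when $\<m\>\ge n-d$, and $\<lm+d'\>-\<lm\>$ is even exactly when $\<lm\>\ge n-d'$. Hence $d=d'$, and multiplication by $l$ permutes $\{1,\dots,d\}$ modulo $n$. In particular $l\le d$. The least $j$ with $jl>d$ then satisfies $j\le d$ and $jl\le2d<n$, a contradiction.
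\end{proof}

\section{Appendix: Table}

The numbers $t$ and $q$ are those of Example \ref{exm.h}. Each row lists a pair of dual families.

\begin{table}[h]
\caption{All graph families for $n=4$, and the pentagon.}\label{tab.h}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&$\G$&$\overline\G$&$t$&$q$&$\dim\cM_\G$\\ \hline\hline
4&empty (commutative)&complete (Clifford)&6&0&24\\ \hline
4&triangle and a point&star&3&0&18\\ \hline
4&one edge&five edges&2&1&17\\ \hline
4&two disjoint edges&square&2&0&16\\ \hline
4&two adjacent edges&triangle with a tail&1&1&15\\ \hline
4&path&path&0&1&13\\ \hline
5&pentagon $\G_{5,2}$&pentagon $\G_{5,3}$&0&5&25\\ \hline
\end{tabular}
\end{table}

\end{document}
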